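\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Def}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsubsection]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}\nc{\Bunt}{\widetilde{\Bun}}\nc{\Gr}{\on{Gr}}\nc{\Mod}{\on{Mod}}
\nc{\IC}{\on{IC}}\nc{\Sat}{\on{Sat}}\nc{\Fact}{\on{Fact}}\nc{\CT}{\on{CT}}
\nc{\Ran}{\on{Ran}}\nc{\Sym}{\on{Sym}}\nc{\Rep}{\on{Rep}}\nc{\RHom}{\on{RHom}}
\nc{\colim}{\on{colim}}\nc{\iso}{\,\widetilde\to\,}
\nc{\bI}{\mathbf I}\nc{\DD}{\mathbb D}\nc{\OO}{\mathbb O}\nc{\FF}{\mathbb F}\nc{\KK}{\mathbb K}
\nc{\Gm}{\mathbb G_m}\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cF}{\mathcal F}
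\nc{\cG}{\mathcal G}\nc{\cH}{\mathcal H}\nc{\cM}{\mathcal M}\nc{\cN}{\mathcal N}
\nc{\cO}{\mathcal O}\nc{\cS}{\mathcal S}\nc{\cW}{\mathcal W}\nc{\sS}{\mathsf S}
\nc{\gL}{\mathfrak L}\nc{\gU}{\mathfrak U}\nc{\gn}{\mathfrak n}\nc{\gs}{\mathfrak s}
\nc{\gt}{\mathfrak t}\nc{\gS}{\mathfrak S}
\nc{\ul}{{\underline\lambda}}\nc{\ut}{{\underline\theta}}
\nc{\SIC}{{}'\!\IC^{\frac\infty2}_{P,\Ran}}

\begin{document}
\title[Semi-infinite parabolic IC-sheaf]{Semi-infinite parabolic IC-sheaf: integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coefficients of characteristic zero, Dhillon and Lysenko compared the $\IC$-sheaf of the Drinfeld compactification $\Bunt_P$ with the semi-infinite parabolic $\IC$-sheaf, and described canonically its restrictions to the strata. We prove both results over $\mathbb Z_\ell$ and $\FF_\ell$ for every prime $\ell$ invertible in the ground field, bad primes included. The colimit in the comparison is eventually constant on each subscheme of finite type. The restrictions are governed by the coalgebra of distributions on the dual unipotent radical. For $P=B$ this answers a question of Achar, Dhillon and Riche. In the constructible context we also prove the conjecture of Dhillon and Lysenko on the $!$-restrictions of the semi-infinite $\IC$-sheaf.
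\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\sssec{} The starting point of this paper is the work \cite{DL2} of Dhillon and Lysenko, which continues \cite{DL1}. They identify the semi-infinite parabolic $\IC$-sheaf with a pullback of $\IC_{\Bunt_P}$ (\cite{DL2}, Theorem~5.2.19). From this they deduce a canonical formula for the restrictions of $\IC_{\Bunt_P}$ to the strata (\cite{DL2}, Theorem~5.5.2). Their coefficients have characteristic zero, and their ground field has characteristic different from $2$. We remove both assumptions and sharpen both conclusions.

\sssec{} Let $X$ be a smooth projective connected curve over an algebraically closed field $k$. Let $G$ be connected reductive with $[G,G]$ simply-connected, and let $P\subset G$ be a parabolic with Levi subgroup $M$. Fix any prime $\ell$ invertible in $k$. Our coefficient ring $R$ is an algebraic extension of $\FF_\ell$ or of $\mathbb Q_\ell$, or the ring of integers $\OO$ of a finite extension $\KK$ of $\mathbb Q_\ell$. The residue field of $\OO$ is $\FF$.

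The stack $\Bunt_P$ has strata $v^\theta:{}_\theta\Bunt_P\to\Bunt_P$ indexed by $\theta\in\Lambda^{pos}_{G,P}$. Each of them has a projection $p^\theta$ to $\Mod^\theta_{\Bun}$. Here $\Mod^\theta$ is a scheme of modifications of the trivial $M$-torsor, lying over the space $X^\theta$ of coloured divisors. The subscript $\Bun$ denotes the twist by the universal $M$-torsor. Set $d(\theta)=\langle\theta,2\check\rho-2\check\rho_M\rangle$.

For a finite non-empty set $I$ one also has the closure $\bar\sS_I\subset\Gr_{G,I}$ of the semi-infinite orbit of the unit section, and a map $g_I:\bar\sS_{I,\Bun}\to\Bunt_P$. These objects are recalled in Section~\ref{S_geom}.

\sssec{The local objects} Let $\Lambda^+_{M,ab}$ be the set of dominant coweights central in $M$. A map $\ul:I\to\Lambda^+_{M,ab}$ defines a translated Schubert variety $\bar O^\ul\subset\bar\sS_I$. It carries a complex $\cW^\ul$, whose fibres over $X^I$ are shifted external products of standard spherical sheaves (Section~\ref{S_W}). In characteristic zero, the semi-infinite $\IC$-sheaf over $X^I$ is the colimit of the Verdier duals $\DD\cW^\ul$.

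Let $\check N$ be the unipotent radical of the dual parabolic $\check P^-$ over $R$. Let $\gn$ be its Lie algebra and $C=\on{Dist}(\check N)$ its coalgebra of distributions. For an $\check M$-module $V$, write $V_\theta$ for the summand on which the centre acts by $-\theta$. In Definition~\ref{Def_U} we attach to $C$ an equivariant complex $\gU^\theta$ on $\Mod^\theta$, as the kernel of an explicit map. Its $*$-fibre over a divisor $\sum\theta_jx_j$, with the $x_j$ distinct, is the perverse sheaf $\boxtimes_j\Sat_M(C_{\theta_j})$. These fibres are glued by the coproduct of $C$.

\sssec{Main results} Write $\bI_Y=\IC_Y[-\dim Y]$. We call $\ul$ \emph{large} if every $\lambda_i$ has large pairing with every simple root not in $M$.

\begin{Thm}\label{Th_stab}
i) For every $\ul$ there is a unique morphism
$$\phi_\ul:g_I^*\bI_{\Bunt_P}\to\cW^\ul_{\Bun}$$
on $\bar O^\ul_{\Bun}$ which is the identity of the constant sheaf over the preimage of $\Bun_P$. There are no negative $\on{Ext}$'s from the first complex to the second.

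ii) Let $Y\subset\bar\sS_I$ be an $\gL^+(M)$-stable closed subscheme of finite type. For all large $\ul$ one has $Y\subset\bar O^\ul$, and $\phi_\ul$ is an isomorphism on $Y_{\Bun}$.
\end{Thm}

\begin{Thm}\label{Th_strata}
Let $\theta\ne0$ and $c=\dim\Bunt_P-d(\theta)$. There are canonical isomorphisms
$$(v^\theta)^!\IC_{\Bunt_P}\iso(p^\theta)^*\gU^\theta_{\Bun}[c],\qquad
(v^\theta)^*\IC_{\Bunt_P}\iso(p^\theta)^*(\DD\gU^\theta)_{\Bun}[c].$$
\end{Thm}

\begin{Thm}\label{Th_structure}
i) The filtration of $\gU^\theta$ by the order of distributions is its filtration by perverse truncations. The perverse sheaf ${}^pH^n(\gU^\theta)$ is, up to shift, the $n$-th external divided power of $\gn$ (Section~\ref{S_divided}). It is an intermediate extension from the locus of divisors supported at exactly $n$ points.

ii) Let $D=\sum_{j=1}^m\theta_jx_j$ with the $x_j$ distinct, and let $i_D$ be the inclusion of the fibre of $\Mod^\theta$ over $D$. Then $i_D^!\gU^\theta$ has no odd perverse cohomology, and
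$${}^pH^{2n}(i_D^!\gU^\theta)\iso\bigoplus_{n_1+\dots+n_m=n}\ \boxtimes_j\Sat_M(\Sym^{n_j}(\gn)_{\theta_j}).$$

iii) For $R=\OO$ the complex $\IC_{\Bunt_P}$ is Verdier self-dual, and $\IC_{\Bunt_P}\otimes^L_\OO\FF$ is the $\IC$-sheaf with coefficients in $\FF$.
\end{Thm}

\begin{Cor}\label{Cor_B}
Let $P=B$. Let $P_n(\theta)$ be the number of ways to write $\theta$ as an unordered sum of $n$ positive coroots. The stalk of $\bI_{\Bunt_B}$ at a point with defect $\sum\theta_jx_j$ has free cohomology over $R$, with Poincar\'e polynomial
$$\prod_j\sum_nP_n(\theta_j)\,z^{\langle\theta_j,2\check\rho\rangle-2n}.$$
For fixed $\theta$ and large $\lambda$, the stalk at $t^{\lambda-\theta}$ of the standard perverse sheaf on $\overline{\Gr}{}^\lambda_G$ is, up to shift, the one for the defect $\theta x$.
\end{Cor}

In characteristic zero, Theorems~\ref{Th_stab} and \ref{Th_strata} give back the two theorems of \cite{DL2} quoted above in the constructible context; see Remark~\ref{Rem_colim} and formula (\ref{eq_compare}). The proofs of Theorems~\ref{Th_stab}--\ref{Th_structure} use only geometric facts from \emph{loc.cit.}

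\sssec{Earlier work} In characteristic zero the stalks of $\IC_{\Bunt_P}$ were found in \cite{BFGM}. Canonical descriptions for $P=B$ are due to Braverman and Gaitsgory (\cite{BG2}, Section~4) and to Gaitsgory \cite{Ga2}. The local-to-global comparison originates in \cite{Ga1,Ga2}. For $\mathcal D$-modules and any $P$ it was also proved by Faergeman and Hayash \cite{FH}.

The closest result with modular coefficients is that of Achar, Dhillon and Riche \cite{ADR}. For $P=B$ they prove the comparison at one point of $X$, and the first assertion of Corollary~\ref{Cor_B} when $\ell$ is good for $G$. Their computation rests on the Mirkovi\'c--Vilonen conjecture on torsion in the stalks of standard sheaves. That conjecture holds for good $\ell$ \cite{MR} and can fail for bad $\ell$ \cite{Ju}. They leave open both bad $\ell$ and general $P$, and suggest adapting \cite{Ga2} to other coefficients (\cite{ADR}, Remarks~1.1, 1.2). More recently Riche and Situ \cite{RS} have studied the parabolic semi-infinite $\IC$-sheaf with field coefficients, on the affine Grassmannian at one point.

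The argument of \cite{DL2} uses an $\check M$-equivariant identification of $\cO(U(\check P))$ with a symmetric algebra. In our generality there is none, and $\gU^\theta$ need not be the sum of its shifted perverse cohomology sheaves (Remark~\ref{Rem_G2}).

\sssec{Method} We work in the relative perverse t-structure of Hansen and Scholze \cite{HS}. The main step is Proposition~\ref{Pp_heart}: the $!$-restriction of the $\IC$-sheaf of a Zastava space to its deepest stratum lies in the heart, and equals the top direct image from the open stratum. For $P=B$ in characteristic zero this appears in \cite{BG2}. Our proof needs only factorization, duality and a dimension estimate, so it requires neither purity nor prior knowledge of the stalks. Once everything lies in an abelian category, compatibilities can be checked on fibres.

The contraction principle and the use of a large highest weight are taken from \cite{BFGM}. The relation between fusion and the coproduct is known in characteristic zero from \cite{BG2,BKK}.

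\sssec{Other results} In Section~\ref{S_Ran} we return to the constructible setting of \cite{DL2}. We show that unital equivariant sheaves over $\Ran$ on a non-open stratum are the same as equivariant sheaves on $\Mod^\theta$. This proves (\cite{DL2}, Conjecture~4.3.9) in that setting. It also answers positively the questions in (\cite{DL2}, 2.6.5 and Remark~4.3.8).

We do not treat $\mathcal D$-modules, nor the other compactification $\overline{\Bun}_P$ for $P\ne B$.

\ssec{Conventions}

\sssec{} The group-theoretic notation is that of \cite{DL2}. Thus $T\subset B\subset P$, the unipotent radicals of $B,B^-,P,P^-$ are $U,U^-,U(P),U(P^-)$, and $\Lambda$ is the coweight lattice. The $M$-dominant coweights form $\Lambda^+_M$, and the positive coroots span the monoid $\Lambda^{pos}$. Its image in $\Lambda_{G,P}=\pi_1(M)$ is $\Lambda^{pos}_{G,P}$. Our index $\theta$ is the negative of the one labelling strata in \emph{loc.cit.} Fix $\gamma\in\Lambda^+_{M,ab}$ which is positive on all roots of $U(P)$. Loop and arc groups are denoted $\gL$ and $\gL^+$.

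\sssec{} Complexes are bounded and constructible, except in Section~\ref{S_Ran}. We fix a trivialization of the Tate twist and ignore nilpotents. Restrictions and fibres mean $*$-pullbacks unless stated otherwise. Over $\OO$ we use the usual middle perversity; $\DD$ still sends ${}^pD^{\le a}$ into ${}^pD^{\ge-a}$. The facts (R1)--(R4) on relative perversity are collected in Appendix~\ref{S_app}.

\section{Global and local geometry}\label{S_geom}

In this section we recall the spaces involved, following \cite{BG1,BFGM} and (\cite{DL2}, Sections~2.3, 2.4, 5.4). We then reduce the study of $\IC_{\Bunt_P}$ to Zastava spaces.

\ssec{The spaces}

\sssec{} The scheme $\Mod^\theta$ classifies $D\in X^\theta$ and an $M$-torsor $\cF'_M$ trivialized off $D$, subject to two conditions. The maps $V^{U(P)}\otimes\cO_X\to V^{U(P)}_{\cF'_M}$ are regular for all finite-dimensional $G$-modules $V$, and the induced $M/[M,M]$-torsor is the trivial one twisted by $D$. This scheme is proper over $X^\theta$.

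Its fibre $\Mod^\theta_D$ over $D=\sum\theta_jx_j$ is a finite union of orbits $\Gr^\mu_M=\prod_j\Gr^{\mu_j}_{M,x_j}$, where $\mu_j\in\Lambda^+_M\cap(-\Lambda^{pos})$ lies over $-\theta_j$. Set
\begin{equation}\label{eq_norm}
|\mu|=-\sum_j\langle\mu_j,2\check\rho\rangle=d(\theta)-\dim\Gr^\mu_M.
\end{equation}
Note that $|\mu|\ge2$ unless $\mu=0$.

\sssec{} Let $Y$ be a scheme of finite type over $X^\theta$ or $X^I$ on which $\gL^+(M)$ acts through a jet group $\cG$. An equivariant complex on $Y$ is a complex on $Y/\cG$. Its degrees and its dual are normalized by the underlying complex on $Y$.

Twisting by the universal $M$-torsor gives a stack $Y_{\Bun}$ over $\Bun_M$ with a smooth map to $Y/\cG$. We write $K_{\Bun}$ for the pullback of an equivariant complex $K$. The fibre of $(Y_{\Bun},K_{\Bun})$ over the trivial torsor is $(Y,K)$.

\sssec{} The stack $\Bunt_P$ classifies torsors $\cF_M,\cF_G$ with injections $V^{U(P)}_{\cF_M}\to V_{\cF_G}$ satisfying the Pl\"ucker relations. Its strata are
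$${}_\theta\Bunt_P=\Mod^\theta_{\Bun}\times_{\Bun_M}\Bun_P,$$
the fibre product being formed using $\cF'_M$. The projection $p^\theta$ is an iterated torsor under vector stacks, of relative dimension $\dim\Bunt_P-\dim\Bun_M-d(\theta)$. In particular $(p^\theta)^*$ is fully faithful. Induction from $M$ to $P$ gives a section $\sigma$ of $p^\theta$.

\sssec{} The Zastava space $Z^\theta$ classifies a point of $\Mod^\theta$ and a lift of $\cF'_M$, with its trivialization off $D$, to a $P^-$-torsor $\cF_{P^-}$ such that all maps $V^{U(P)}\otimes\cO_X\to V_{\cF_{P^-}}$ are regular. It is a scheme of finite type. It has a projection $\pi:Z^\theta\to\Mod^\theta$ with a closed section $\gs$. These data factorize over disjoint divisors, and depend only on the formal neighbourhood of $D$.

The stack $Z^\theta_{\Bun}$ is open in $\Bunt_P\times_{\Bun_G}\Bun_{P^-}$. Let $q$ be its projection to $\Bunt_P$, so that $q\gs=v^\theta\sigma$. The preimage ${}_\eta Z^\theta\subset Z^\theta$ of ${}_\eta\Bunt_P$ is empty unless $\eta\le\theta$, and ${}_\theta Z^\theta$ is the image of $\gs$. The open part $\mathring Z^\theta={}_0Z^\theta$ is smooth and dense, of dimension $d(\theta)$. Let $\mathring\pi$ be the restriction of $\pi$ to it.

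An action of $\Gm$ through the centre of $M$ contracts $Z^\theta$ onto $\Mod^\theta$. So $\gs^!\iso\pi_!$ and $\pi_*\iso\gs^*$ on equivariant complexes (\cite{BFGM}, Section~5; \cite{DG}).

\sssec{} The closed ind-subscheme $\bar\sS_I\subset\Gr_{G,I}$ is defined by the regularity of all maps $V^{U(P)}\otimes\cO_X\to V_{\cF_G}$. Its twist maps to $\Bunt_P$ by $g_I$. Let $i^\theta:\sS^\theta_I\to\bar\sS_I$ be the preimage of ${}_\theta\Bunt_P$.

Let $X^\theta_I\subset X^\theta\times X^I$ be the locus where $D$ is supported on the given points. It is finite over $X^I$. For objects over $X^\theta$, the subscript $I$ denotes the base change to $X^\theta_I$.

Let $\Gm$ act on $\bar\sS_I$ through $\gamma$. The fixed locus, the attractor and the repeller are the disjoint unions of the $\Mod^\theta_I$, the $\sS^\theta_I$ and the $Z^\theta_I$ respectively. The group $\gL(U(P))$ is transitive on the geometric fibres of the limit map $\gt^\theta:\sS^\theta_I\to\Mod^\theta_I$. After twisting, $p^\theta g_I$ is induced by $\gt^\theta$ on $\sS^\theta_I$, and $g_I$ is induced by $q$ on $Z^\theta_I$.

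\ssec{Passage to Zastava spaces}

\sssec{} Define equivariant complexes on $\Mod^\theta$ by
$$\cA^\theta=\gs^*\bI_{Z^\theta},\qquad\cB^\theta=\gs^!\bI_{Z^\theta}=\pi_!\bI_{Z^\theta}.$$
The next statement is familiar in characteristic zero, cf.\ \cite{Ga1,DL1}. We give a proof valid for every $R$.

\begin{Pp}\label{Pp_local}
One has canonically

i) $q^*\bI_{\Bunt_P}\iso(\bI_{Z^\theta})_{\Bun}$;

ii) $(v^\theta)^*\bI_{\Bunt_P}\iso(p^\theta)^*\cA^\theta_{\Bun}$.
\end{Pp}

\begin{proof}
\textbf{Step 1.} Pick $y\in X$ with a uniformizer $t$. Let $\mathcal V\subset\Bunt_P$ be the open substack with no defect at $y$. A point of $\mathcal V$ gives a $P$-torsor on the disc at $y$. By Beauville--Laszlo gluing, any modification of this torsor at $y$ gives a new point of $\mathcal V$.

Consider the modifications of type $t^{-n\gamma}$ with $n\ge0$. The group $H=P(k[[t]])$ satisfies $t^{n\gamma}Ht^{-n\gamma}\subset H$, so there is exactly one such modification. We get a map $h_n:\mathcal V\to\mathcal V$. Locally in the smooth topology it is a product with the affine space $H/t^{n\gamma}Ht^{-n\gamma}$. Hence $h_n^*\bI=\bI$.

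Over the locus $y\notin D$, modifying all torsors by $t^{-n\gamma}$ gives automorphisms $\tau_n$ of $Z^\theta_{\Bun}$ and of $\Mod^\theta_{\Bun}$. One has $q\tau_n=h_nq$ and $p^\theta h_n=\tau_np^\theta$. Let $\mathfrak u_m\subset\on{Lie}U(P)$ be the subspace of $\gamma$-weight $m>0$. Then $\tau_n$ twists $(\mathfrak u_m)_{\cF'_M}$ by $\cO(nmy)$.

Let $W\subset\Mod^\theta_{\Bun}$ be a quasi-compact open substack on which $y\notin D$. For $n$ large, all the groups $H^1(X,(\mathfrak u_m)_{\cF'_M})$ vanish on $\tau_nW$. As $y$ varies, such substacks $W$ cover $\Mod^\theta_{\Bun}$.

\textbf{Step 2.} Over $\tau_nW$ we get $H^1(X,(\mathfrak g/\mathfrak p^-)_{\cF_{P^-}})=0$. So $\Bun_{P^-}\to\Bun_G$ is smooth at these points, and so is $q$. Over $W$, the complex $q^*\bI=q^*h_n^*\bI=(q\tau_n)^*\bI$ is therefore the shifted intermediate extension of the constant sheaf. This property is local, which gives i).

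\textbf{Step 3.} Over $\tau_nW$, the stratum ${}_\theta\Bunt_P$ is the classifying stack of an iterated extension of vector groups. Every complex on it is a pullback from $\tau_nW$. Applying $h_n^*$, we see that $(v^\theta)^*\bI$ is a pullback over $W$. Since $(p^\theta)^*$ is fully faithful, being a pullback is a local condition on the base. It remains to apply $\sigma^*$ and use i).
\end{proof}

\section{Properties of the $\IC$-sheaf of a Zastava space}\label{S_est}

In this section we show that $\cB^\theta$ is relatively perverse up to shift.

\ssec{Bounds on degrees}

\sssec{}\label{S_hyp} In Sections~\ref{S_est}--\ref{S_restr} we use two properties of $\IC$-sheaves.
\begin{itemize}
\item[(a)] The $\IC$-sheaves of $Z^\theta$ and of $\Bunt_P$ are self-dual.
\item[(b)] The $\IC$-sheaf of a product of Zastava spaces is the external product of their $\IC$-sheaves.
\end{itemize}
They are standard when $R$ is a field. For $R=\OO$ they are deduced in Section~\ref{S_int} from our results over $\FF$ and $\KK$. The arguments below then apply to $\OO$ as written.

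\sssec{} For $S\to X^\theta$, we say that a complex $K$ on $\Mod^\theta\times_{X^\theta}S$ lies in \emph{relative degrees} $\le a$ (resp.\ $\ge a$) if $K[d(\theta)]$ does so for the relative perverse t-structure over $S$. The word \emph{heart} refers to this shifted t-structure, and $h^0$ is its cohomology functor.

By (\ref{eq_norm}), a complex on $\Mod^\theta_D$ lies in relative degrees $\le a$ if its stalks on each $\Gr^\mu_M$ lie in degrees $\le a+|\mu|$. For equivariant complexes the converse holds.

A family $\ut=(\theta_j)_{j\in J}$ in $\Lambda^{pos}_{G,P}$ with sum $\theta$ defines a map $a_\ut:X^J\to X^\theta$, $(x_j)\mapsto\sum\theta_jx_j$. We use the same letter for its base change $\Mod^\ut\to\Mod^\theta$. Note that $\Mod^\ut$ is closed in $\Mod^\theta_J$. If all $\theta_j\ne0$, we call $\ut$ a \emph{decomposition}; then $a_\ut$ is finite. Let $\mathring X^J$ be the complement of the diagonals.

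\begin{Lm}\label{Lm_A}
Let $\ut$ be a decomposition of $\theta\ne0$. Over $\mathring X^J$, the complex $a_\ut^*\cA^\theta$ is ULA and lies in relative degrees $\le-2|J|$. In particular, $\cA^\theta$ lies in relative degrees $\le-2$.
\end{Lm}

\begin{proof}
By factorization and (b) we may assume $|J|=1$. An \'etale coordinate on an open part $X'\subset X$ induces an \'etale map from a neighbourhood of the main diagonal of $X'^\theta$ to $(\mathbb A^1)^\theta$. It identifies formal neighbourhoods of divisors. So $Z^\theta$ and $\Mod^\theta$ are pulled back along it, and we may replace $X$ by $\mathbb A^1$.

By translation invariance, $a_\ut^*\cA^\theta[d(\theta)]$ is then of the form $K\boxtimes R_{\mathbb A^1}$. Up to a universal homeomorphism, this is the restriction of $\IC_{Z^\theta}$ to a closed subset disjoint from $\mathring Z^\theta$. So it lies in perverse degrees $\le-1$, and $K$ lies in perverse degrees $\le-2$.
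\end{proof}

\sssec{} The fibre $Z^\theta_D$ embeds in $\prod_j\Gr_{G,x_j}$. It is covered by finitely many of the sets $\sS(\mu)=\gL(U(P))\cdot\Gr^\mu_M$ with $\mu_j\in\Lambda^+_M\cap(-\Lambda^{pos})$. The open part corresponds to $\mu=0$.

\begin{Lm}\label{Lm_dim}
Let $K$ be a complex on $Z^\theta_D$ whose stalks on each $\sS(\mu)$ lie in degrees $\le a+|\mu|$. Then $\pi_!K$ lies in relative degrees $\le a$.
\end{Lm}

\begin{proof}
Recall from (\cite{BFGM}, Section~6; \cite{MV}, Section~3) that
$$\dim(\gL(U)t^{\mu'}\cap\gL(U^-)t^\nu)\le\langle\mu'-\nu,\check\rho\rangle.$$
The set $\sS(\mu)$ is covered by finitely many orbits $\gL(U)t^{\mu'}$ with $\mu'\le\mu$, and $\pi^{-1}(t^\nu)\subset\gL(U^-)t^\nu$. So $\sS(\mu)\cap\pi^{-1}(t^\nu)$ has dimension $\le(|\nu|-|\mu|)/2$. By $\gL^+(M)$-equivariance, the same bound holds over every point of $\Gr^\nu_M$. Hence the stalks of $\pi_!K$ on $\Gr^\nu_M$ lie in degrees $\le a+|\nu|$.
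\end{proof}

\ssec{Relative perversity}

\begin{Pp}\label{Pp_heart}
The complex $\mathring\pi_!R$ lies in relative degrees $\le0$, and $\cB^\theta$ lies in the heart. The natural map $\mathring\pi_!R\to\cB^\theta$ induces an isomorphism $h^0(\mathring\pi_!R)\iso\cB^\theta$.
\end{Pp}

\begin{proof}
The first claim is Lemma~\ref{Lm_dim} with $a=0$. For $\mu\ne0$, Proposition~\ref{Pp_local} identifies the stalks of $\bI_{Z^\theta}$ on $\sS(\mu)$ with stalks on $\Gr^\mu_M$ of some $\cA^\eta$ with $\eta\ne0$. By Lemma~\ref{Lm_A} they lie in degrees $\le|\mu|-2$. By Lemma~\ref{Lm_dim}, the cone of $\mathring\pi_!R\to\cB^\theta$ lies in relative degrees $\le-2$.

It remains to show that $\cB^\theta$ lies in relative degrees $\ge0$. Write $d=d(\theta)$. By (a) one has $\cB^\theta[d]=\DD(\cA^\theta[d])$. Let $\ut$ be a decomposition with $m$ parts. Over $\mathring X^J$, the complex $a_\ut^!\cB^\theta[d]$ is dual to a complex which is ULA over a smooth base of dimension $m$. So its fibres are $\DD(\cA^\theta_D[d])[2m]$. By Lemma~\ref{Lm_A} they lie in perverse degrees $\ge2m-2m=0$.

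The images of the $\mathring X^J$ stratify $X^\theta$. Each $\mathring X^J$ maps to its image by a finite \'etale map followed by a universal homeomorphism. So $\iota^!\cB^\theta$ lies in relative degrees $\ge0$, where $\iota$ is the inclusion of the preimage of any stratum. Finally, $\cB^\theta$ is a finite iterated extension of the complexes $\iota_*\iota^!\cB^\theta$, and $\iota_*$ is left t-exact by (R1).
\end{proof}

\section{Comparison of local and global objects}

In this section we define the complexes $\cW^\ul$ and prove Theorem~\ref{Th_stab}.

\ssec{Standard sheaves in families}

\sssec{}\label{S_W} Let $\ul:I\to\Lambda^+_{M,ab}$ and $N=\sum_i\langle\lambda_i,2\check\rho\rangle$. Local equations $t_i$ of the points $x_i$ give a loop $t^\ul=\prod\lambda_i(t_i)$, well defined up to an arc in the centre of $M$. Set
$$G_\ul=t^{-\ul}\gL^+(G)t^\ul,\qquad U_\ul=t^{-\ul}\gL^+(U(P))t^\ul.$$
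These are group schemes over $X^I$. The $U_\ul$ increase with $\ul$ and exhaust $\gL(U(P))$.

Let $O^\ul\subset\Gr_{G,I}$ be the $G_\ul$-orbit of the unit section, and let $j:O^\ul\to\bar O^\ul$ be its inclusion into its closure. The fibres of $\bar O^\ul$ are $\prod_xt^{-\lambda_x}\overline{\Gr}{}_{G,x}^{\lambda_x}$, where $\lambda_x=\sum_{x_i=x}\lambda_i$. Since the $\lambda_i$ are central in $M$, the $U_\ul$-orbit of the unit section is open and dense in $\bar O^\ul$. It equals $\bar O^\ul\cap\sS^0_I$. In particular $\bar O^\ul\subset\bar\sS_I$.

Using the relative perverse t-structure over $X^I$, set
$$\cW^\ul=\tau^{\ge N}(j_!R).$$
This complex is $G_\ul$-equivariant and concentrated in relative perverse degree $N$. It restricts to $R$ on $O^\ul$.

\sssec{}\label{S_CT} For a complex $K$ on $\bar O^\ul$, extended by zero, set $\CT^\theta(K)=\pi_!(K|_{Z^\theta_I})$. This is a complex on $\Mod^\theta_I$. We recall two facts.
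\begin{itemize}
\item If $K$ is $\Gm$-equivariant, then $\CT^\theta(K)\iso\gt^\theta_*(i^\theta)^!K$. This is Braden's theorem, valid over any base \cite{DG,Ri}.
\item On $G_\ul$-equivariant complexes, $\CT^\theta$ sends relative perverse degree $N+a$ to relative degree $a$. On fibres this is the exactness of the constant term functor (\cite{MV}, Section~3; \cite{BR}, Section~15).
\end{itemize}

\begin{Lm}\label{Lm_large}
i) Let $Y\subset\sS^\theta_I$ be of finite type. For large $\ul$ one has $Y\subset U_\ul\cdot\Mod^\theta_I\subset\bar O^\ul$.

ii) For large $\ul$, the map $\mathring\pi_!R\to\CT^\theta(\cW^\ul)$ given by the inclusion $\mathring Z^\theta_I\subset O^\ul$ induces an isomorphism $\cB^\theta_I\iso\CT^\theta(\cW^\ul)$.
\end{Lm}

\begin{proof}
i) The sets $Y\cap(U_\ul\cdot\Mod^\theta_I)$ are constructible and increasing. They contain all scheme-theoretic points of $Y$, so one of them is $Y$. For the second inclusion, only finitely many coweights $\mu$ occur in the fibres of $\Mod^\theta_I$. For each of them and for large $\lambda$, the coweight $\lambda+\mu$ is dominant and $\le\lambda$.

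ii) The inclusion holds by i) applied to $\mathring Z^\theta_I\subset\sS^0_I$. By exactness, $\CT^\theta(\cW^\ul)=h^0\CT^\theta(j_!R)$. The cone of $\mathring\pi_!R\to\CT^\theta(j_!R)$ is $\pi_!$ of a sheaf which is placed in degree $0$ and vanishes on $\mathring Z^\theta_I$. Since $|\mu|\ge2$ for $\mu\ne0$, Lemma~\ref{Lm_dim} puts this cone in relative degrees $\le-2$. Now apply Proposition~\ref{Pp_heart}.
\end{proof}

\ssec{Proof of Theorem~\ref{Th_stab}}

\sssec{Existence and uniqueness} Base change everything by a smooth map $S\to\Bun_M$ from a scheme of finite type, and write $K=g_I^*\bI$. The complex $\RHom(K,\cW^\ul)$ has a finite filtration with graded pieces $\RHom((i^\theta)^*K,(i^\theta)^!\cW^\ul)$. By Proposition~\ref{Pp_local} one has $(i^\theta)^*K=(\gt^\theta)^*\cA^\theta_I$. By adjunction and Braden's theorem, the piece with index $\theta$ is
$$\RHom(\cA^\theta_I,\CT^\theta(\cW^\ul)).$$
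The second argument lies in the heart, relatively to $S\times X^\theta_I$. For $\theta\ne0$ the first lies in relative degrees $\le-2$, so the piece lies in degrees $\ge2$.

For $\theta=0$ the piece is the cohomology of the open stratum with coefficients in $R$. Thus negative $\on{Ext}$'s vanish, and restriction to the open stratum is bijective on $\on{Hom}(K,\cW^\ul)$. By (\cite{BBD}, 3.2.2), the resulting morphisms glue over $\Bun_M$. This proves i).

\sssec{Stabilization} Let $Q_\ul$ be the cone of $\phi_\ul$. A subscheme of finite type meets finitely many strata. So we may assume that $Y$ is a locally closed $\gL^+(M)$-stable subscheme of one stratum $\sS^\theta_I$. We use induction on $\theta$; the case $\theta=0$ is Lemma~\ref{Lm_large}~i).

For large $\ul$ we have $Z^\theta_I\subset\bar O^\ul$. By induction, $Q_\ul$ vanishes on the twist of ${}_\eta Z^\theta_I$ for every $\eta<\theta$. So the restriction of $Q_\ul$ to $\Mod^\theta_{I,\Bun}$ is $\CT^\theta(Q_\ul)$.

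By Proposition~\ref{Pp_local}~i), the source of $\CT^\theta(\phi_\ul)$ is the twist of $\cB^\theta_I$. This morphism commutes with the maps from $\mathring\pi_!R$, because $\phi_\ul$ is the identity on the open stratum. By Lemma~\ref{Lm_large}~ii) it is an isomorphism. Hence $Q_\ul$ vanishes on $\Mod^\theta_{I,\Bun}$.

Now fix a $k$-point of $\Bun_M\times X^I$ and trivialize the $M$-torsor on the discs. Consider the $U_\ul$-orbit of a point of $\Mod^\theta_I$. It is connected and lies in one fibre of $\gt^\theta$. The cohomology sheaves of $K$ are constant on it by Proposition~\ref{Pp_local}~ii). Those of $\cW^\ul$ are locally constant on it by equivariance. So those of $Q_\ul$ are locally constant, and they vanish at one point, hence on the whole orbit. By Lemma~\ref{Lm_large}~i) these orbits cover $Y$ for large $\ul$. \qed

\begin{Rem}\label{Rem_colim}
Let $R$ be a field of characteristic zero. Consider the term with index $\ul$ in the colimit of (\cite{DL2}, Definition~4.1.12). Its dual restricts to $R$ on $O^\ul$, and its fibres are the $\IC$-sheaves of the fibres of $\bar O^\ul$, shifted by $[-N]$. So the map from $j_!R$ identifies this dual with $\cW^\ul$.

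The transition maps in the colimit are the identity on the open stratum. By Theorem~\ref{Th_stab}~i), the maps $\DD\phi_\ul$ form a cocone with vertex $g_I^!\IC_{\Bunt_P}[\dim\Bunt_P]$, compatibly with the change of $I$. By ii), after $!$-restriction to any $Y_{\Bun}$ the diagram is eventually constant with this value. This implies the isomorphism of (\cite{DL2}, Theorem~5.2.19).
\end{Rem}

\section{Restrictions to the strata}\label{S_restr}

In this section we define $\gU^\theta$ and identify it with $\cB^\theta[d(\theta)]$. We then compute its perverse cohomology and treat integral coefficients.

\ssec{Satake functors}

\sssec{} We recall the geometric Satake equivalence in families (\cite{MV}, Sections~13, 14; \cite{Ga4}, Theorem~2.6; \cite{BR}, Section~15; \cite{Xu}, Sections~1.1, 2.2). We define the dual groups $\check T\subset\check M\subset\check G$ over $R$ using the weight functors attached to $B^-$.

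For $H=G,M,T$ and a finite set $J$ there is an exact functor $\Sat_{H,J}$ on finitely generated $\check H^J$-modules. Its values are equivariant complexes on $\Gr_{H,J}$, which are ULA and relatively perverse over $X^J$. These functors have the following mutually compatible properties.
\begin{itemize}
\item For any map $J\to J'$, pullback along $X^{J'}\to X^J$ corresponds to restriction along $\check H^{J'}\to\check H^J$.
\item They factorize away from the diagonals.
\item Constant term functors correspond to restriction to dual Levi subgroups.
\item On modules free over $R$ they commute with extension of scalars.
\end{itemize}
The Weyl module $\Delta(\lambda)$ corresponds to the standard perverse sheaf. We let its highest weight vector $v_\lambda$ correspond to the section $1$ on $\Gr_G^\lambda$.

\sssec{} Let $V$ be an $\check M^J$-module with weights in $(-\Lambda^{pos})^J$ and central character $-\ut$. Set $\cS_J(V)=\Sat_{M,J}(V)[-d(\theta)]$. This is an object of the heart on $\Mod^\ut$.

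Let $V$ be a $\check G^J$-module with weights $\le\ul$. Set $\cS^\ul_G(V)=t^{-\ul}\Sat_{G,J}(V)[-N]$, a complex on $\bar O^\ul$. Let $V\langle\ut\rangle$ be the summand with central character $-\ut$ of the $\check M^J$-module $V$ twisted by the character $-\ul$. Then
\begin{equation}\label{eq_CT}
\CT^\theta(\cS^\ul_G(V))\iso\bigoplus_{\sum\theta_j=\theta}\cS_J(V\langle\ut\rangle).
\end{equation}
With these shifts, the total cohomology of every fibre is placed in even degrees. This has the effect of the usual modification of the commutativity constraint, so no further signs occur.

\sssec{} Fix $\theta$. For large $\lambda\in\Lambda^+_{M,ab}$, the map
\begin{equation}\label{eq_Weyl}
C_\theta\to\Delta(\lambda)\langle\theta\rangle,\qquad u\mapsto uv_\lambda
\end{equation}
is an isomorphism of $\check M$-modules. Indeed, $v_\lambda$ spans a $\check P$-stable line and generates $\Delta(\lambda)$, so the map is surjective. Both sides are free, and their ranks can be compared in characteristic zero. There the kernel of $C\to\Delta(\lambda)$ is generated under $\check P^-$ by the vectors $f_i^{\langle\lambda,\check\alpha_i\rangle+1}$, for the simple roots $\check\alpha_i$ not in $M$. So it vanishes in degree $\theta$.

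\ssec{The factorization coalgebra of distributions}

\sssec{} Let $\theta\ne0$. Consider the finite category of decompositions $\ut$ of $\theta$ indexed by the sets $J=\{1,\dots,n\}$. A morphism $\varphi:\ut\to\ut'$ is a surjection $J\to J'$ with $\theta'_{j'}=\sum_{\varphi(j)=j'}\theta_j$. Set $C_\ut=\boxtimes_jC_{\theta_j}$. For each $\varphi$ we have two morphisms in the heart on $\Mod^\theta$:
$$a_{\ut*}\cS_J(C_\ut)\xrightarrow{\,r_\varphi\,}a_{\ut'*}\cS_{J'}(C_\ut)\xleftarrow{\,\delta_\varphi\,}a_{\ut'*}\cS_{J'}(C_{\ut'}).$$
The first is the restriction to a diagonal. The second comes from the coproduct $\delta_\varphi:C_{\ut'}\to C_\ut$.

\begin{Def}\label{Def_U}
In the heart of equivariant complexes on $\Mod^\theta$, set
$$\Fact(C)_\theta=\on{Ker}\Big(\bigoplus_\ut a_{\ut*}\cS_J(C_\ut)\xrightarrow{\,r-\delta\,}\bigoplus_{\varphi:\ut\to\ut'}a_{\ut'*}\cS_{J'}(C_\ut)\Big),$$
and let $\gU^\theta=\Fact(C)_\theta[d(\theta)]$.
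\end{Def}

This is modelled on the dual of the colimit formula for factorization algebras used in \cite{DL2}. After numbering its points, a divisor $D$ defines a decomposition $\ut_D$. Write $\cS_D$ for the fibre of $\cS_J$ at these points.

\begin{Lm}\label{Lm_fibre}
The fibre of $\Fact(C)_\theta$ over $D$ projects isomorphically onto $\cS_D(C_{\ut_D})$.
\end{Lm}

\begin{proof}
Taking the fibre is exact. The points of $a_\ut^{-1}(D)$ are the morphisms $\xi:\ut\to\ut_D$. So the fibre is obtained by applying $\cS_D$ to the module of families $(u_\xi\in C_\ut)_\xi$ such that $u_{\xi\varphi}=\delta_\varphi(u_\xi)$ for all composable $\varphi,\xi$. By coassociativity and cocommutativity, these are exactly the families $u_\xi=\delta_\xi(u)$ with $u\in C_{\ut_D}$.
\end{proof}

\begin{Pp}\label{Pp_main}
There is a canonical equivariant isomorphism $\cB^\theta\iso\Fact(C)_\theta$.
\end{Pp}

\begin{proof}
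\textbf{Step 1.} Let $\ul:J\to\Lambda^+_{M,ab}$ be large. Let $V$ be a $\check G^J$-module with weights $\le\ul$, and let $v\in V$ have weight $\ul$. On the $U_\ul$-orbit $\bar O^\ul\cap\sS^0_J$, the complex $\cS^\ul_G(V)$ is pulled back from the unit section. By (\ref{eq_CT}) for $\theta=0$, it is the constant sheaf whose fibre is the weight space of weight $\ul$.

So $v$ gives a map $\mathring\pi_!R\to\CT^\theta(\cS^\ul_G(V))$. By Proposition~\ref{Pp_heart} and (\ref{eq_CT}), this map factors uniquely through a morphism
$$c(V,v):\cB^\theta_J\to\bigoplus_\ut\cS_J(V\langle\ut\rangle).$$
It is functorial in $(V,v)$. It is compatible with restriction to diagonals and with factorization, because (\ref{eq_CT}) is.

Take $V=\boxtimes\Delta(\lambda_j)$ and $v=\otimes v_{\lambda_j}$. Projecting to one summand and using (\ref{eq_Weyl}), we get
$$c^\ul_\ut:a_\ut^*\cB^\theta\to\cS_J(C_\ut).$$
Here some $\theta_j$ may vanish. For $|J|=1$ this is an isomorphism by Lemma~\ref{Lm_large}~ii). Denote its fibre at $x\in X$ by $c^\lambda_{\theta,x}$. For $\theta=0$ it is the identity of $R$.

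\textbf{Step 2.} We compute the fibres of $c^\ul_\ut$. Suppose first that all $x_j$ equal $x$, and let $\lambda=\sum\lambda_j$. The $\check G$-map $\Delta(\lambda)\to\otimes\Delta(\lambda_j)$ with $v_\lambda\mapsto v$ sends $uv_\lambda$ to $\delta(u)v$, where $\delta$ is the iterated coproduct. By functoriality, the fibre of $c^\ul_\ut$ is $c^\lambda_{\theta,x}$ followed by the component $C_\theta\to C_\ut$ of $\delta$. At an arbitrary point of $X^J$, the fibre is the external product of such maps over the distinct points.

\textbf{Step 3.} We claim that $c^\lambda_{\theta,x}$ is independent of the large coweight $\lambda$. Take $\ut=(\theta,0)$ and $\ul=(\lambda,\lambda')$, and restrict $c^\ul_\ut$ to $\{x\}\times X$. Its source and target are pullbacks of objects of the heart under $\Mod^\theta_{\theta x}\times X\to\Mod^\theta_{\theta x}$. Since $X$ is smooth and connected, this pullback is fully faithful on the heart. So the fibres of our morphism at all $y\in X$ coincide.

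By Step 2, the fibre is $c^\lambda_{\theta,x}$ for $y\ne x$ and $c^{\lambda+\lambda'}_{\theta,x}$ for $y=x$. Exchanging $\lambda$ and $\lambda'$ proves the claim. By Step 2 and (R2), all the $c^\ul_\ut$ are independent of $\ul$.

\textbf{Step 4.} By adjunction, the $c_\ut$ give a morphism $\cB^\theta\to\bigoplus_\ut a_{\ut*}\cS_J(C_\ut)$, the sum being over decompositions. By Steps 2 and 3, on the fibre over $D=\sum\theta_jx_j$ its component with index $\xi$ is $\delta_\xi\circ(\boxtimes_jc_{\theta_j,x_j})$. By (R2) and the proof of Lemma~\ref{Lm_fibre}, it factors through an isomorphism onto $\Fact(C)_\theta$. This isomorphism is equivariant by (R4).
\end{proof}

\sssec{Proof of Theorem~\ref{Th_strata}} Proposition~\ref{Pp_main} says that $\gs^!\IC_{Z^\theta}\iso\gU^\theta$. By duality, $\cA^\theta[d(\theta)]\iso\DD\gU^\theta$. So Proposition~\ref{Pp_local}~ii) gives the second isomorphism. The functor $K\mapsto(p^\theta)^*K_{\Bun}[c]$ commutes with $\DD$, since $c$ is the sum of $\dim\Bun_M$ and the relative dimension of $p^\theta$. This gives the first isomorphism. \qed

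\ssec{The filtration by order}

\sssec{}\label{S_divided} For $n\ge1$ set
$$L^n=\bigoplus_{\ut=(\theta_1,\dots,\theta_n)}a_{\ut*}\cS_J(\boxtimes_j\gn_{\theta_j}),\qquad\cN^n=(L^n)^{\gS_n}.$$
The sum is over the decompositions of $\theta$ with $n$ parts. The invariants under the symmetric group are taken in the heart. We call $\cN^n$ the $n$-th external divided power of $\gn$, by analogy with the external symmetric powers of a local system. If $D$ has $m$ points, the fibre of $L^n$ over $D$ is $\cS_D(E)$, where
$$E=\big((\gn^{\oplus m})^{\otimes n}\big)_{\ut_D}.$$

Let $C^{\le n}_\ut\subset C_\ut$ consist of the distributions on $\check N^J$ of order $\le n$. The maps $\delta_\varphi$ preserve this filtration. So Definition~\ref{Def_U} yields a finite filtration of $\Fact(C)_\theta$. As in Lemma~\ref{Lm_fibre}, its terms have fibres $\cS_D(C^{\le n}_{\ut_D})$.

If $\ut$ has $n$ parts, then $C_\ut^{\le n-1}=0$ and $C^{\le n}_\ut=\boxtimes\gn_{\theta_j}$. Projection to these summands gives a map
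\begin{equation}\label{eq_gr}
\on{gr}^n\Fact(C)_\theta\to\cN^n.
\end{equation}
Its fibre over $D$ comes from the map $\on{gr}^n\on{Dist}(\check N^m)\to((\gn^{\oplus m})^{\otimes n})^{\gS_n}$. The latter is dual to the isomorphism $\Sym^n(\mathfrak m/\mathfrak m^2)\iso\mathfrak m^n/\mathfrak m^{n+1}$, where $\mathfrak m$ is the ideal of the unit in $\check N^m$. So (\ref{eq_gr}) is an isomorphism.

\begin{Lm}\label{Lm_costalk}
One has $i_D^!\cN^n\iso\cS_D(E_{\gS_n})[-2n]$, where $E_{\gS_n}=\Sym^n(\gn^{\oplus m})_{\ut_D}$ is the module of coinvariants.
\end{Lm}

\begin{proof}
By the ULA property, $i_D^!L^n=\cS_D(E)[-2n]$. Here $\gS_n$ acts by permuting the factors, since it preserves the fundamental class of $X^n$. Let $\on{Nm}:L^n\to\cN^n$ be the sum over $\gS_n$. We show that $i_D^!\cN^n$ lies in relative degree $2n$, and that $i_D^!\on{Nm}$ identifies it with the coinvariants.

Let $F$ be the constant term functor from $M$ to $T$, with its normalizing shifts, followed by the finite direct image to the base. It sends equivariant complexes on $\Mod^\theta\times_{X^\theta}S$ to complexes on $S$. It commutes with $*$-pullbacks and finite direct images in $S$. By Braden's theorem it also commutes with $!$-pullbacks.

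On each fibre $F$ is the sum of the weight functors. So it is conservative, and t-exact for the standard t-structure on the target. It sends $\cS_J(V)$ to the constant sheaf with fibre $V$. Thus it suffices to prove our claims after applying $F$.

Choose a basis of $\gn$ consisting of weight vectors. Let $\tilde Y$ be the disjoint union of copies of $X^n$, indexed by the sequences of $n$ basis vectors of total degree $\theta$. Consider the finite maps
$$\tilde Y\xrightarrow{\,g\,}Y=\tilde Y/\gS_n\xrightarrow{\,f\,}X^\theta.$$
Then $F(L^n)=f_*g_*R$, and by exactness $F(\cN^n)=f_*R_Y$.

The scheme $Y$ is a disjoint union of products of symmetric powers of $X$. So it is smooth of dimension $n$, and the $!$-fibres of $R_Y$ are $R[-2n]$. The norm $g_*R\to R_Y$ is the trace $g_*\omega_{\tilde Y}\to\omega_Y$ shifted by $[-2n]$. Indeed, these maps of sheaves agree on the dense open set where $g$ is an $\gS_n$-torsor, and their target is constant.

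On $!$-fibres at $y\in Y$, the trace is the summation map $R^{g^{-1}(y)}\to R$. Since $g^{-1}(y)$ is a single orbit, this is the projection onto the coinvariants.
\end{proof}

\sssec{Proof of Theorem~\ref{Th_structure} i), ii)} Set $K=\cN^n[d(\theta)+n]$, so that $K[-n]$ is relatively perverse. The fibres of $\DD K$ are dual to the $!$-fibres of $K$. The module $E_{\gS_n}$ is free, so the dual of its Satake sheaf is perverse. By Lemma~\ref{Lm_costalk}, $(\DD K)[-n]$ is therefore relatively perverse too.

Both complexes are supported over the divisors with at most $n$ points, a set of dimension $\le n$. By (R3), $K$ and $\DD K$ lie in perverse degrees $\le0$. Over the divisors with fewer than $n$ points, their restrictions lie in perverse degrees $\le-1$. So $K$ is perverse and is the asserted intermediate extension.

By (\ref{eq_gr}), the $n$-th graded piece of $\gU^\theta$ is thus concentrated in perverse degree $n$. This proves i). By Lemma~\ref{Lm_costalk}, its $!$-fibre over $D$ is concentrated in perverse degree $2n$ and has the stated value. This proves ii). \qed

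\begin{Rem}\label{Rem_G2}
The filtration need not split. Let $R$ be a field of characteristic $2$, let $\check G=G_2$, and let $\check M$ be the Levi subgroup with short roots. Then $\gn=\gn_1\oplus\gn_2$ with summands of dimensions $4$ and $1$. If $\gU^2$ were the sum of its shifted perverse cohomology sheaves, its fibre over $2x$ would give $C_2^*\iso\gn_2^*\oplus\Sym^2(\gn_1^*)$.

By (\ref{eq_Weyl}) and (\cite{Ja}, II.4.24), each $C_\theta^*$ has a good filtration for $\on{SL}_2\subset\check M$. So $\gn_1^*=C_1^*$ is the space of binary cubic forms, with basis $z_i=x^{3-i}y^i$. The module $C_2^*$ has factors of highest weights $6,2,0$, so its invariants form a line. But in characteristic $2$ the element $z_0z_3-z_1z_2$ is invariant. Together with $\gn_2^*$ it would give two independent invariants.
\end{Rem}

\ssec{Integral coefficients}\label{S_int}

\sssec{Proof of Theorem~\ref{Th_structure} iii) and of properties (a), (b)} We use the preceding results only over the fields $\FF$ and $\KK$, apart from Proposition~\ref{Pp_local}. Work on a smooth chart of finite type of $\Bunt_P$, and indicate the coefficients by a subscript.

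A torsion subobject of $\IC_\OO$ is supported off $\Bun_P$, so it is zero. Hence $K=\IC_\OO\otimes^L_\OO\FF$ is perverse. In the Grothendieck group one has $[K]=[\IC_\FF]+[Q]$ for some perverse sheaf $Q$.

At each point the stalks of $K$ and $\IC_\KK$ have the same Euler characteristic. By Theorems~\ref{Th_strata} and \ref{Th_structure}~ii), the Euler characteristics of the stalks of $\IC_\KK$ and $\IC_\FF$ are given by the same expression in those of the complexes $\DD\Sat_M(\Sym^n(\gn)_\eta)$. Over either field, these complexes are obtained from the corresponding ones over $\OO$ by derived extension of scalars. So their Euler characteristics agree.

Thus all stalks of $Q$ have Euler characteristic zero. A non-zero perverse sheaf is a shifted non-zero local system on some open part of its support. So $Q=0$ and $K=\IC_\FF$. By Proposition~\ref{Pp_local}~i), the same holds on $Z^\theta$.

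For a complex $L$ over $\OO$, the vanishing of ${}^pH^i(L\otimes^L\FF)$ implies that of ${}^pH^i(L)$, by Nakayama's lemma. So the strict support and cosupport conditions pass from $L\otimes^L\FF$ to $L$. Apply this to $\DD\IC_\OO$ and to external products of the sheaves $\IC_\OO$. Their reductions are $\IC$-sheaves, hence so are they. This gives (a) and (b). \qed

\sssec{Proof of Corollary~\ref{Cor_B}} Here $\Mod^\theta=X^\theta$, and $\Sym^n(\gn)_\theta$ is free of rank $P_n(\theta)$. By Theorems~\ref{Th_strata} and \ref{Th_structure}~ii), the stalk for the defect $\theta x$ has the dual module in degree $d(\theta)-2n$, and no other cohomology. For several points one gets the tensor product. The last assertion is Theorem~\ref{Th_stab}~ii) for $|I|=1$ and $Y=\Mod^\theta_I$. \qed

\section{Unital sheaves over $\Ran$}\label{S_Ran}

In this section we adopt the assumptions of \cite{DL2} in the constructible context, and we use its main results. We prove (\cite{DL2}, Conjecture~4.3.9).

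\ssec{Statement}

\sssec{} Now $R$ is an algebraically closed field of characteristic zero. The category $Shv$ of ind-constructible sheaves is extended to prestacks by limits along $!$-pullbacks. As in (\cite{DL2}, Lemma~2.6.3), equivariant categories over $X^I$ are formed using jet groups and $!$-pullbacks. Over $\Ran$ one takes the limit in $I$.

Fix $\theta\ne0$. Let $X^\theta_{\Ran}$ classify $D\in X^\theta$ and $\mathcal I\in\Ran$ such that $D$ lies set-theoretically in the union $\Gamma_{\mathcal I}$ of the graphs. For $Y=\Mod^\theta$ or $Z^\theta$ set $Y_{\Ran}=Y\times_{X^\theta}X^\theta_{\Ran}$. Restriction of arcs gives a functor
$$\tau^!:Shv(Y)^{\gL^+(M)}\to Shv(Y_{\Ran})^{\gL^+(M)_{\Ran}}.$$
Call an object of the target \emph{unital} if its underlying sheaf is a pullback from $Y$. For $Y=\Mod^\theta$ this agrees with the definition of \emph{loc.cit.}, by (\cite{DL2}, Lemma~2.5.23).

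Let $\SIC$ be the semi-infinite $\IC$-sheaf of (\cite{DL2}, Definition~4.1.16). Write $\mathcal E^\theta$ for the complex $\Sat_{M,X^\theta}(\Fact(\cO(U(\check P))_{<0})_{-\theta})$ of \emph{loc.cit.}

\begin{Thm}\label{Th_Ran}
i) The functor $\tau^!$ is an equivalence onto the subcategory of unital objects. For $Y=\Mod^\theta$ it is t-exact.

ii) The $!$-restriction of $\SIC[-d(\theta)]$ to $\sS^\theta_{\Ran}$ is canonically $(\gt^\theta)^!\tau^!\DD\mathcal E^\theta$.

iii) The object $\SIC$ is the intermediate extension of $\omega$ from the open stratum in the equivariant category $\on{SI}^{\le0}_{P,\Ran,untl}(S)$ of \cite{DL2}.
\end{Thm}

\ssec{Germs of maps}

\sssec{} A map of prestacks is universally homologically contractible (UHC) if $!$-pullback along each of its base changes is fully faithful. We replace arcs by Zariski germs of maps. The idea comes from the contractibility of spaces of rational maps \cite{Ga3,Ba}.

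Let $H$ be connected reductive, and let $E\subset S\times X$ be a relative effective divisor of positive degree. A \emph{germ} along $E$ is an element of $\colim_W\on{Map}(W,H)$, where $W$ runs over the open neighbourhoods of $E$. Germs form a prestack $\on{Germ}_E(H)$ over $S$.

\begin{Lm}\label{Lm_germ}
The restriction map $\on{Germ}_E(H)\to\on{Map}(E,H)$ is UHC.
\end{Lm}

\begin{proof}
After a base change we are given $f_0:E\to H$, and we may work Zariski locally on $S$. So we may assume that $E$ has an affine neighbourhood, and that $f_0$ lands in a translate of the big cell. This translate is open in an affine space $\mathbb A^r$.

The fibre over $f_0$ is then the prestack of germs of maps to $\mathbb A^r$ extending $f_0$. It has a section $f_1$, and the homotopy $(s,f)\mapsto sf+(1-s)f_1$ contracts it onto this section. Since $\mathbb A^1$ is UHC, the lemma follows.
\end{proof}

\begin{Lm}\label{Lm_Ran}
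Let $D\in X^\theta(S)$, and let $W\subset S\times X$ be an open neighbourhood of $D$. The prestack $\Ran(D,W)$ of those $\mathcal I$ with $D\subset\Gamma_{\mathcal I}\subset W$ is UHC over $S$.
\end{Lm}

\begin{proof}
First drop the condition on $D$. We get $p:\Ran(W)=\colim_IW_S^I\to S$, and we follow the argument of Beilinson and Drinfeld (\cite{BD}, 4.3.3). The maps $W^I_S\to S$ are smooth with connected fibres. So $p_!p^!K=K\otimes\cH$, where $\cH=p_!p^!R$ is connective for the standard t-structure and $H^0(\cH)=R$.

Suppose $n>0$ is minimal with $V=H^{-n}(\cH)\ne0$. By the K\"unneth formula, the union of subsets induces a map $(\psi,\psi):V\oplus V\to V$. Associativity of the union gives $\psi^2=\psi$, and its idempotence gives $2\psi=1$. So $V=0$, a contradiction. Since $Shv(S)$ is left complete (\cite{AGKRRV}, Appendix~E), we get $\cH=R$. The argument applies after any base change, so $p$ is UHC.

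Now $Shv$ satisfies descent for finite surjective maps. So we may assume that the support of $D$ is $\Gamma_{\mathcal I_0}$ for some $\mathcal I_0\in\Ran(S)$. Consider
$$\Ran(D,W)\to\Ran(W)\xrightarrow{\,\cup\,\mathcal I_0\,}\Ran(D,W).$$
The composition is the identity on points with values in integral schemes. Hence it is the identity after sheafification for finite surjective maps. A retract of a UHC prestack over $S$ is UHC.
\end{proof}

\sssec{} Let $\cH_\theta\to X^\theta$ be the group prestack of germs of maps to $H$ along $D$. Let $\cH_{\Ran}\to X^\theta_{\Ran}$ be that of germs along $\Gamma_{\mathcal I}$.

\begin{Lm}\label{Lm_UHC}
The restriction map $\cH_{\Ran}\to\cH_\theta$ is UHC.
\end{Lm}

\begin{proof}
Let $(D,f)$ be an $S$-point of $\cH_\theta$, and let $\mathcal Y\to S$ be the fibre product. For $S'\to S$, any neighbourhood of $D_{S'}$ is fibrewise dense, hence schematically dense, in $S'\times X$. So $f_{S'}$ has a largest domain of definition $W(S')$, on which its extension is unique. Thus $\mathcal Y$ classifies the $\mathcal I$ with $D_{S'}\subset\Gamma_{\mathcal I}\subset W(S')$.

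Consider the category of pairs $(S'\to S,W)$ with $W$ open and $D_{S'}\subset W\subset W(S')$. A morphism $(S'_1,W_1)\to(S'_2,W_2)$ is a map $S'_1\to S'_2$ over $S$ carrying $W_1$ into $W_2$. We claim that
$$\colim_{(S',W)}\Ran(D_{S'},W)\iso\mathcal Y,\qquad\colim_{(S',W)}S'\iso S.$$

The fibre of the first map over a point $(S_0\to S,\mathcal I)$ is the classifying space of the category of triples $(S',W,S_0\to S')$ with $\Gamma_{\mathcal I}\subset W_{S_0}$. The endofunctor $(S',W)\mapsto(S_0,W_{S_0})$ maps both to the identity and to the constant functor with value $(S_0,W(S_0))$. So this space is contractible. Omitting $\mathcal I$ gives the second isomorphism.

By Lemma~\ref{Lm_Ran}, $Shv(S)\to Shv(\mathcal Y)$ is thus a limit of fully faithful functors.
\end{proof}

\ssec{Proof of Theorem~\ref{Th_Ran}}

\sssec{} Suppose a morphism between two group actions induces UHC maps on all terms of the bar constructions. Then the pullback between the equivariant categories is a totalization of fully faithful functors. So it is fully faithful. An object lies in its image if and only if its underlying sheaf is a pullback, since all its other components are pullbacks of that sheaf.

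Let $\cM_\theta$ and $\cM_{\Ran}$ be the groups of germs of maps to $M$. Apply the above remark, taking for $H$ the powers of $M$. Lemma~\ref{Lm_germ} identifies the source and the target of $\tau^!$ with $Shv(Y/\cM_\theta)$ and $Shv(Y_{\Ran}/\cM_{\Ran})$. For the target, one argues over each $X^I$ and passes to the limit. Lemma~\ref{Lm_UHC} now gives the equivalence in i).

By (\cite{DL2}, 2.6.1), this equivalence matches the connective objects. So it is t-exact.

\sssec{} Write $d=d(\theta)$, and let $K$ be the $!$-restriction of $\SIC[-d]$ to $Z^\theta_{\Ran}$. Restrict (\cite{DL2}, Theorem~5.2.19) to the trivial $M$-torsor and use the dual of Proposition~\ref{Pp_local}~i). We find that the underlying sheaf of $K$ is the $!$-pullback of $\IC_{Z^\theta}$. A perverse sheaf has at most one equivariant structure for a smooth group scheme with connected fibres. So i) gives $K\iso\tau^!\IC_{Z^\theta}$.

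By (\cite{DL2}, 2.5.13 and 2.5.17), the $*$-restriction and the $!$-restriction of $\SIC[-d]$ to $\sS^\theta_{\Ran}$ are $(\gt^\theta)^!\pi_*K$ and $(\gt^\theta)^!\gs^!K$. By base change and contraction, these are
\begin{equation}\label{eq_two}
(\gt^\theta)^!\tau^!\gs^*\IC_{Z^\theta}\qquad\text{and}\qquad(\gt^\theta)^!\tau^!\gs^!\IC_{Z^\theta}.
\end{equation}
By (\cite{DL2}, Corollary~4.3.5), the first is also $(\gt^\theta)^!\tau^!\mathcal E^\theta$. Since $(\gt^\theta)^!\tau^!$ is fully faithful, we obtain
\begin{equation}\label{eq_compare}
\mathcal E^\theta\iso\gs^*\IC_{Z^\theta}\iso\DD\gU^\theta.
\end{equation}
Hence $\gs^!\IC_{Z^\theta}\iso\DD\mathcal E^\theta$, which proves ii).

Finally, $\gs^*\IC_{Z^\theta}$ and $\gs^!\IC_{Z^\theta}$ lie in perverse degrees $\le-1$ and $\ge1$ respectively. By i) and (\ref{eq_two}), on each non-open stratum the $*$-restriction of $\SIC$ is strictly connective and the $!$-restriction is strictly coconnective. On the open stratum $\omega$ lies in the heart by (\cite{DL2}, Remark~2.6.4). These conditions characterize the intermediate extension, which proves iii). \qed

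\appendix
\section{Generalities}\label{S_app}

\ssec{Relative perverse sheaves}

\sssec{} Let $Y\to S$ be a map of schemes of finite type over $k$. By (\cite{HS}, Theorem~1.1) there is a t-structure on $D^b_c(Y,R)$ with the following property. A complex is connective (resp.\ coconnective) if and only if its restrictions to all geometric fibres are so for the perverse t-structure. By constructibility and generic base change, it suffices to test the fibres over $k$-points.

\sssec{} We use the following consequences.
\begin{itemize}
\item[(R1)] Pullback along $S'\to S$ is t-exact. So its right adjoint, the $*$-direct image, is left t-exact. The latter is t-exact if $S'\to S$ is finite, by proper base change.
\item[(R2)] A morphism in the heart is zero (resp.\ invertible) if it is so on the fibres over all $k$-points. Indeed, these restrictions are exact and jointly conservative.
\item[(R3)] An object of the heart supported over a subset of dimension $\le m$ lies in absolute perverse degrees $\le m$. This follows by counting dimensions of supports.
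\item[(R4)] Let $\cG\to S$ be a smooth group scheme of finite type with connected fibres, acting on $Y$. The t-structure extends to $Y/\cG$, and the forgetful functor is fully faithful on the hearts.
\end{itemize}

To see (R4), note that smooth pullback is t-exact up to shift, so the t-structure descends. Let $K,L$ be equivariant objects of the heart. They have no negative $\on{Ext}$'s on the terms of the bar construction. So a morphism on $Y/\cG$ is a morphism on $Y$ whose two pullbacks to $\cG\times_SY$ agree. By (R2) this can be checked on fibres. There it is the usual statement for perverse sheaves and a connected group.

\end{document}
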